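\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gs}{\mathcal{G}^{\mathrm{s}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bX}{\mathbf{X}}
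\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\Lieh}{\widehat{\mathrm{L}}}
\newcommand{\Liet}{\widetilde{\mathrm{L}}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\title{Nonlinear generalized sections\\ and natural operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct sheaves of Colombeau generalized sections of vector bundles whose canonical embedding of distributions commutes with diffeomorphisms, with Lie derivatives and, in addition, with every natural linear differential operator. These operators include contractions, permutations and the exterior derivative. The result is optimal: no diffeomorphism invariant embedding into a sheaf of commutative differential algebras commutes with any other linear differential operator. We also determine when an embedding adapted to a connection can commute with its whole tensor calculus, including multiplication by torsion and curvature. For Riemannian manifolds and for real analytic connections this happens exactly in the locally homogeneous case, and in general exactly in the formally homogeneous case.
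\end{abstract}

{\bfseries MSC2020 Classification:} 46T30, 46F30, 58A32, 53C30

\section{Introduction}

Distributions can be differentiated at will, but by L.~Schwartz' impossibility result \cite{Schwartz} they cannot be placed in a differential algebra which retains the product of continuous functions. J.~F.~Colombeau \cite{Col} showed that the product of smooth functions can be retained. His algebras have become a standard tool for nonlinear problems with singular data, in particular in differential geometry and general relativity (see \cite{GKOS}).

On a manifold, the \emph{special} Colombeau algebra is easy to define, but distributions are embedded into it only after arbitrary choices. \emph{Full} algebras, with a canonical and diffeomorphism invariant embedding, were obtained for scalars in \cite{found,global} and for tensor fields in \cite{global2}. E.~A.~Nigsch \cite{Nigsch} then constructed \emph{sheaves} of generalized sections of vector bundles which carry tensor products and covariant derivatives, together with an embedding $\iota$ that commutes with diffeomorphisms and Lie derivatives. The sheaf theoretic part was put into an abstract form in \cite{DN}. In \cite{Ncurv,NV}, which to our knowledge are the most advanced versions of the theory, one transport operator and one smoothing kernel serve for all tensor bundles at once.

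In these theories each linear differential operator $P$ acts on generalized sections by its usual coordinate expression. It is this action which enters into a calculation of curvature, say. Whether it agrees with the action on distributions, i.e., whether
\begin{equation}\label{eq:comp}
 P(\iota u)=\iota(Pu),
\end{equation}
has remained unclear in three respects.
\begin{enumerate}
\item In general \eqref{eq:comp} is available only up to association, which is not preserved under multiplication. This is so even for the differential of a scalar \cite{NV}. In \cite{Nigsch} different bundles are regularized independently, so the same applies to contractions.
\item It is known that \eqref{eq:comp} cannot hold for all multiplication operators \cite[Section 4]{global2}, but not for which operators it can hold.
\item For covariant derivatives \eqref{eq:comp} is likewise obtained only up to association \cite{NV}. One may hope to do better with an embedding adapted to the geometry, such as that of \cite{DHK}, which commutes with isometries and with the Laplacian.
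\end{enumerate}

In this article we address these three points as follows.
\begin{enumerate}
\item We construct sheaves of generalized sections with all the properties from \cite{Nigsch} listed above, for which \eqref{eq:comp} holds for \emph{every natural} linear differential operator (Theorem \ref{thm:main}). In particular, the de Rham complex of currents becomes, canonically, a subcomplex of a sheaf of graded commutative differential algebras.
\item In \emph{any} diffeomorphism invariant theory, whether of Colombeau type or not, \eqref{eq:comp} forces $P$ to be natural (Theorem \ref{thm:nogo}). Moreover, invariance under diffeomorphisms cannot be extended to submersions (Proposition \ref{prop:subm}).
\item The tensor calculus of a connection, including multiplication by torsion and curvature, satisfies \eqref{eq:comp} for some embedding if and only if the connection is formally homogeneous (Theorem \ref{thm:hom}). For Riemannian manifolds and in the real analytic case the condition is local homogeneity.
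\end{enumerate}

The regularization we use goes back to G.~de Rham \cite[\S 15]{deRham}, who smoothed currents by averaging their images under a family of diffeomorphisms. Regularizations of de Rham type have been used for non-canonical embeddings into the special algebra (see \cite{RD,GKOS}). We make the family of diffeomorphisms the variable on which a generalized section depends, following the principle of \cite{Nigsch} that generalized sections are functions of the regularization. The spaces so obtained differ from those of \cite{Nigsch}. Their elements take values in the special algebra (cf.\ \cite{GN} for the relation between the two variants), and smooth dependence is expressed through finite dimensional families, as in diffeology. Our impossibility results all reduce in the end to Schwartz' argument with $x$, $1/x$ and $\delta$. The geometric part of (iii) uses ideas of Singer \cite{Singer} and Nomizu \cite{Nomizu}.

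\section{Preliminaries}

Throughout, $M$ is a smooth paracompact Hausdorff manifold of dimension $n\ge1$, and scalars are taken from $\K=\R$ or $\C$. For a vector bundle $E$ and an open set $U$, we denote by $\Gamma(U,E)$ and $\cD'(U,E)$ the smooth and the distributional sections. Nets are indexed by $\e\in(0,1]$, and estimates refer to $\e\to0$. A smooth object is \emph{flat} at a point if its Taylor series vanishes there.

\subsection{Bundles and operators}

We fix a possibly empty set $\Delta$ of vector bundles on $M$. A \emph{$\Delta$-bundle} is a bundle formed from members of $\Delta$ and from natural vector bundles \cite{KMS} by finitely many direct sums, tensor products and duals. Unless stated otherwise, $E$ and $F$ are $\Delta$-bundles. An \emph{isomorphism} $\mu\colon(M,\Delta)\to(M',\Delta')$ is a diffeomorphism together with vector bundle isomorphisms $G\to G'$ over it, where $G\mapsto G'$ is a bijection $\Delta\to\Delta'$. For automorphisms we require $G'=G$. An isomorphism induces a pullback $\mu^*$, with inverse $\mu_*$, on smooth and distributional sections of all $\Delta$-bundles.

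An \emph{infinitesimal automorphism} $X$ is a vector field $\underline X$ together with a linear vector field over $\underline X$ on each $G\in\Delta$. These form a sheaf $\fa$ of real Lie algebras and of $C^\infty$-modules, which for $\Delta=\emptyset$ is the sheaf of vector fields. The flow $\Fl^X_t$ exists wherever that of $\underline X$ does, and it defines the Lie derivative $\Lie_X=\pd_t|_0(\Fl^X_t)^*$. Since natural bundles have finite order \cite{KMS}, $(X,s)\mapsto\Lie_Xs$ is a bidifferential operator.

By an \emph{operator} we mean a linear differential operator with smooth coefficients between $\Delta$-bundles, defined on an open subset of $M$. For an operator $P$ we put
\[
 P^\mu=\mu^*\circ P\circ\mu_*,\qquad \ad_XP=\Lie_X\circ P-P\circ\Lie_X .
\]
Neither operation raises the order, and
\begin{equation}\label{eq:flow}
 \pd_t\,P^{\Fl^X_t}=(\ad_XP)^{\Fl^X_t}.
\end{equation}

\begin{definition}
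A \emph{transitive symmetry sheaf} is a subsheaf $\fg\subseteq\fa$ of real Lie algebras which is preserved by the flows of its own sections and whose underlying vector fields span every tangent space. An operator $P$ is \emph{$\fg$-invariant} if $\ad_XP=0$ for all local sections $X$ of $\fg$. It is \emph{natural} if it is $\fa$-invariant.
\end{definition}

Permutations of tensor factors, contractions and the exterior derivative are natural. Our main case is $\fg=\fa$, which involves no choices. Other sheaves $\fg$ will be needed in Section \ref{sec:cov}.

\subsection{The special algebra}

Let $E$ be any vector bundle on a manifold $W$. A net in $\Gamma(W,E)$ is \emph{moderate} if each derivative is $O(\e^{-N})$ on each compact set, for some $N$ depending on both. It is \emph{negligible} if these quantities are $O(\e^m)$ for all $m$. The quotient is denoted by $\Gs(W,E)$. We use the following facts from \cite[Sections 1.2 and 3.2]{GKOS}: the spaces $\Gs(W,E)$ form a sheaf on $W$, and multilinear differential operators as well as pullbacks along smooth maps act on them through representatives. In particular, the chain rule holds and one can restrict to submanifolds.

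\subsection{Nonlinear extensions}

The impossibility results will concern the following general class of theories.

\begin{definition}\label{def:ext}
A \emph{nonlinear extension} on $(M,\Delta)$ consists of
\begin{enumerate}
\item a sheaf $\cA$ of associative, commutative, unital algebras over $C^\infty$;
\item derivations $\Liet_X$ of $\cA$, for all local smooth vector fields $X$, which extend the usual ones, are $C^\infty$-linear in $X$ and satisfy $[\Liet_X,\Liet_Y]=\Liet_{[X,Y]}$;
\item for each $E$, an injective $\K$-linear sheaf morphism
\[
 \iota\colon\cD'(\cdot,E)\to\cA(\cdot,E):=\cA\otimes_{C^\infty}\Gamma(\cdot,E)
\]
with $\iota s=1\otimes s$ for smooth $s$.
\end{enumerate}
It is \emph{invariant} if every automorphism $\mu$ of $(M,\Delta)$ induces algebra isomorphisms $\mu^*\colon\cA(\mu(U))\to\cA(U)$ which commute with restriction, extend the pullback of smooth functions, and satisfy $\mu^*\Liet_X=\Liet_{\mu^*X}\mu^*$ and $\mu^*\iota=\iota\mu^*$.
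\end{definition}

We write $s$ for $1\otimes s$. By (ii), every operator $P$ acts on $\cA(\cdot,E)$ through its coordinate expression. This action is independent of the coordinates and respects composition. We call $P$ \emph{compatible} if \eqref{eq:comp} holds for all distributions $u$ on open subsets of its domain. Compositions and constant linear combinations of compatible operators are compatible. In an invariant extension, $P^\mu$ is compatible whenever $P$ is.

\section{Test objects}

In Sections 3--5 a transitive symmetry sheaf $\fg$ is fixed.

\begin{definition}
A \emph{mollifier} on $\R^q$ is a moderate net $\varphi=(\varphi_\e)_\e$ of test functions such that
\begin{enumerate}[label=(M\arabic*)]
\item $\supp\varphi_\e$ shrinks to $\{0\}$ and $\|\varphi_\e\|_{L^1}=O(1)$;
\item for each $m$ there are $j$ and $C$ with $|\int\varphi_\e f-f(0)|\le C\e^m\|f\|_{C^j}$ for all $\e$ and all $f\in\cD(\R^q)$.
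\end{enumerate}
\end{definition}

For example, let $\rho$ be a Schwartz function with integral $1$ and vanishing higher moments, and let $\chi$ be a test function in the unit ball which equals $1$ near $0$. Then
\begin{equation}\label{eq:moll}
 \varphi_\e(t)=\e^{-q}\rho(t/\e)\,\chi(t/\sqrt\e)
\end{equation}
is a mollifier. It satisfies (M2) with $j=m$, by Taylor's formula and because the cut-off changes $\e^{-q}\rho(t/\e)$ by $O(\e^m)$ in $L^1$.

\begin{definition}
A \emph{test object} over an open set $U\subseteq M$ is a triple $\Theta=(W,\bX,\varphi)$, where
\begin{enumerate}
\item $W$ is open in $\R^k\times U$ for some $k\ge0$, with slices $W_s=\{x:(s,x)\in W\}$;
\item $\bX=(X_1,\dots,X_q)$ consists of families $X_{i,s}\in\fg(W_s)$, jointly smooth in $(s,x)$, such that the vectors $\underline X_{i,s}(x)$ span $T_xM$ for all $(s,x)\in W$;
\item $\varphi$ is a mollifier on $\R^q$.
\end{enumerate}
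A \emph{change of parameters} is a smooth map $h\colon W'\to W$ of the form $h(s',x)=(h_0(s'),x)$, with $W'$ open in some $\R^{k'}\times U$. It gives the test object $h^*\Theta=(W',(\bX_{h_0(s')})_{s'},\varphi)$.
\end{definition}

Inclusions of open subsets are changes of parameters. By transitivity, test objects without parameters ($k=0$) exist near every point.

Given a test object, let $F_{s,t}$ be the time-one flow of $t_1X_{1,s}+\dots+t_qX_{q,s}$. For $u\in\cD'(U,E)$ we set
\begin{equation}\label{eq:Phi}
 (\Phi^\Theta_\e u)(s,\cdot)=\int_{\R^q}\varphi_\e(t)\,F_{s,t}^*u\;\ud t .
\end{equation}
Near any given point of $W$ this is defined for small $\e$. The next lemma is to be read in this local sense.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item $\Phi^\Theta_\e u$ is smooth in $(s,x)$ and moderate.
\item If $u$ is smooth, $\Phi^\Theta_\e u-u$ is negligible. If $u$ is continuous, it tends to $0$ locally uniformly.
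\item For fixed $s$, $(\Phi^\Theta_\e u)(s,\cdot)\to u$ in the sense of distributions.
\item $P\Phi^\Theta_\e u=\Phi^\Theta_\e Pu$ for every $\fg$-invariant operator $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a chart and a trivialization near $(s_0,x_0)\in W$ we have, for small $t$,
\[
 (F_{s,t}^*u)(x)=A(s,t,x)\,u(f(s,t,x)).
\]
Here $A$ and $f$ are smooth, $f(s,0,x)=x$ and $\pd_{t_i}f(s,0,x)=\underline X_{i,s}(x)$. We may assume that the first $n$ of these vectors form a basis at $(s_0,x_0)$, and we split $t=(t',t'')$ accordingly. By the implicit function theorem, the equation $y=f(s,t',t'',x)$ has locally a unique smooth solution $t'=\tau(s,x,y,t'')$. Substitution gives $(\Phi^\Theta_\e u)(s,x)=\int K_\e(s,x,y)u(y)\,\ud y$ with
\begin{equation}\label{eq:kernel}
 K_\e(s,x,y)=\int\varphi_\e(\tau,t'')\,A(s,\tau,t'',x)\,|\det\pd_y\tau|\;\ud t''.
\end{equation}
This holds first for smooth $u$ and then, by density, as a pairing for all $u$. For small $\e$ the kernel is smooth, its support in $y$ lies in a fixed compact set, and each of its derivatives is bounded by a power of $1/\e$. Since $u$ is locally of finite order, (i) follows.

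(ii) If $u$ is smooth, apply (M2) to the functions $t\mapsto\pd^\alpha_{s,x}(F_{s,t}^*u)(x)$, multiplied by a fixed cut-off in $t$. Their $C^j$-norms are locally bounded in $(s,x)$. If $u$ is continuous, use (M1) and $\int\varphi_\e\to1$.

(iii) Apply (M2) to the smooth function $t\mapsto\langle F_{s,t}^*u,\psi\rangle$, where $\psi$ is a test section.

(iv) By \eqref{eq:flow}, $P$ commutes with each $F_{s,t}^*$.
\end{proof}

\section{Generalized sections}

The pullback of $E$ to the domain $W$ of a test object is again denoted by $E$.

\begin{definition}
A \emph{generalized section} of $E$ over $U$ is a map $R$ which assigns to every test object $\Theta=(W,\bX,\varphi)$ over $U$ an element $R(\Theta)\in\Gs(W,E)$, such that
\begin{equation}\label{eq:nat}
 R(h^*\Theta)=h^*R(\Theta)
\end{equation}
for all changes of parameters $h$. The space of these is denoted by $\cG_\fg(U,E)$, and by $\cG_\fg(U)$ if $E=M\times\K$. For $\fg=\fa$ we write $\cG$.
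\end{definition}

A smooth section is regarded as a generalized section which does not depend on $\Theta$. Every multilinear differential operator $B$ with smooth coefficients acts on generalized sections by
\begin{equation}\label{eq:op}
 B(R_1,\dots,R_l)(\Theta)=B(R_1(\Theta),\dots,R_l(\Theta)),
\end{equation}
with derivatives taken in the variable $x$ only. All multilinear identities of the smooth calculus are inherited. In this way we obtain the algebra structure of $\cG_\fg(U)$, tensor products, contractions, the exterior derivative and covariant derivatives. We also obtain the Lie derivative $\Liet_X$, which on natural bundles is defined for generalized vector fields $X$ as well. Note that one ring of scalars serves for all $\Delta$-bundles.

\subsection{The sheaf property}

A test object over $V\subseteq U$ is also one over $U$, and this defines the restriction $R|_V$.

\begin{proposition}\label{prop:sheaf}
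$\cG_\fg(\cdot,E)$ is a fine sheaf of $\cG_\fg$-modules, and
\[
 \cG_\fg(U,E)\cong\cG_\fg(U)\otimes_{C^\infty(U)}\Gamma(U,E).
\]
\end{proposition}

\begin{proof}
Let $(U_\lambda)_\lambda$ be an open cover of $U$, and let $R_\lambda\in\cG_\fg(U_\lambda,E)$ agree on overlaps. For a test object $\Theta$ over $U$, let $\Theta_\lambda$ be its restriction to $W\cap(\R^k\times U_\lambda)$. By \eqref{eq:nat} the $R_\lambda(\Theta_\lambda)$ agree on overlaps, so they glue to an element $R(\Theta)\in\Gs(W,E)$. Condition \eqref{eq:nat} holds for $R$ because it can be checked locally, and it also shows that no other choice of $R(\Theta)$ is possible. Hence we have a sheaf. It is fine because it is a $C^\infty$-module.

The definition of $\cG_\fg(U,E)$ makes sense for arbitrary vector bundles and is additive in $E$. The map $R\otimes s\mapsto Rs$ is bijective for trivial bundles, and every bundle is a direct summand of a trivial one.
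\end{proof}

\subsection{Functoriality}

Let $\mu\colon(M,\Delta)\to(M',\Delta')$ be an isomorphism which carries $\fg$ to $\fg'$. For the full sheaves of infinitesimal automorphisms this is no restriction. It acts on test objects by transporting $W$ and $\bX$, and we define
\[
 (\mu^*R)(\Theta)=\mu^*\bigl(R(\mu_*\Theta)\bigr).
\]
This action is functorial, commutes with restrictions and tensor products, and satisfies $\mu^*(PR)=P^\mu\mu^*R$. Since $\mu$ conjugates flows,
\begin{equation}\label{eq:equiv}
 \Phi_\e^{\mu^*\Theta}=\mu^*\circ\Phi^\Theta_\e\circ\mu_* .
\end{equation}

\subsection{Lie derivatives}

As in \cite{Nigsch} there is a second Lie derivative, which also differentiates the test object. We suppress $W$ and $\varphi$ from the notation. Let $\bZ$ be a $q$-tuple of smooth families of sections of $\fg$ on $W$, not necessarily spanning. Then $\bX+r\bZ$ is a test object with one more parameter, defined near $\{0\}\times W$, and we put
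\[
 \ud R(\bX)(\bZ)=\pd_r|_0\,R(\bX+r\bZ)\in\Gs(W,E).
\]
Applying \eqref{eq:nat} and the chain rule to $\bX+a\bZ+b\bZ'$ shows that this is linear in $\bZ$.

\begin{lemma}\label{lem:chain}
Let $\bX_r$ be a test object with an additional parameter $r$, and suppose that $\bZ=\pd_r|_0\bX_r$ takes values in $\fg$. Then $\pd_r|_0R(\bX_r)=\ud R(\bX_0)(\bZ)$.
\end{lemma}

\begin{proof}
Locally $\bX_r=\bX_0+r\bZ_r$, where $\bZ_r$ is a smooth family in $\fg$ with $\bZ_0=\bZ$. Put $H(a,b)=R(\bX_0+a\bZ_b)$. By \eqref{eq:nat}, $H(0,b)$ does not depend on $b$, and $R(\bX_r)=H(r,r)$. Hence $\pd_r|_0R(\bX_r)=\pd_a|_0H(a,0)$.
\end{proof}

\begin{definition}
For $Y\in\fg(U)$ and $R\in\cG_\fg(U,E)$ we set
\[
 (D_YR)(\bX)=\ud R(\bX)([Y,\bX]),\qquad \Lieh_YR=\Liet_YR-D_YR .
\]
\end{definition}

Both are again generalized sections. By Lemma \ref{lem:chain}, $\Lieh_YR$ is the derivative of $(\Fl^Y_r)^*R$ at $r=0$.

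\begin{proposition}
$\Lieh_Y$ is a sheaf morphism which extends the Lie derivative of smooth sections, satisfies the Leibniz rule for tensor products and commutes with $\fg$-invariant operators. It is $\R$-linear in $Y$, and $[\Lieh_Y,\Lieh_Z]=\Lieh_{[Y,Z]}$.
\end{proposition}

\begin{proof}
Being a derivative with respect to a parameter, $D_Y$ annihilates smooth sections, satisfies the Leibniz rule, and commutes with restrictions and with all operators. This gives everything except the last formula. For that, note that
\[
 (D_YD_ZR)(\bX)=\pd_a\pd_b|_0\,R\bigl(\bX+a[Y,\bX]+b[Z,\bX]+ab[Z,[Y,\bX]]\bigr).
\]
Treating $ab$ as a third parameter, we see that this is the sum of $\ud R(\bX)([Z,[Y,\bX]])$ and a term symmetric in $Y$ and $Z$. The Jacobi identity gives $[D_Y,D_Z]=-D_{[Y,Z]}$, and the claim follows.
\end{proof}

\section{The embedding}

By Lemma \ref{lem:Phi} (i) and the sheaf property of $\Gs$, the nets \eqref{eq:Phi} define an element
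\[
 (\iota u)(\Theta)=[(\Phi^\Theta_\e u)_\e]\in\Gs(W,E).
\]
Condition \eqref{eq:nat} is evident from \eqref{eq:Phi}, so $\iota u\in\cG_\fg(U,E)$. We call $R$ and $S$ \emph{associated}, and write $R\approx S$, if for every test object $\Theta$ without parameters the representatives of $R(\Theta)-S(\Theta)$ tend to $0$ as distributions. This is a local condition, and it is preserved by all operators.

\begin{theorem}\label{thm:main}
For every $\Delta$-bundle $E$, the map $\iota\colon\cD'(\cdot,E)\to\cG_\fg(\cdot,E)$ is an injective linear sheaf morphism with the following properties.
\begin{enumerate}
\item $\iota s=s$ for smooth $s$. Hence $\iota$ preserves tensor products of smooth sections.
\item $\mu^*\iota=\iota\mu^*$ for all isomorphisms $\mu$ respecting the symmetry sheaves, and $\Lieh_Y\iota=\iota\Lie_Y$ for all sections $Y$ of $\fg$.
\item $P\iota=\iota P$ for every $\fg$-invariant operator $P$.
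\item $P\iota u\approx\iota Pu$ for every operator $P$, and $\iota u\otimes\iota v\approx\iota(u\otimes v)$ for continuous $u$ and $v$. If $\iota u\approx0$ then $u=0$.
\end{enumerate}
In particular, $\cG$ is an invariant nonlinear extension whose embedding commutes with all isomorphisms, all Lie derivatives $\Lieh_Y$ and all natural operators.
\end{theorem}

\begin{proof}
The flows of a test object over $V$ stay in $V$, so $(\iota u)|_V=\iota(u|_V)$. Statements (i) and (iii) are Lemma \ref{lem:Phi} (ii) and (iv). Statement (iv), and with it injectivity, follows from Lemma \ref{lem:Phi} (ii) and (iii), since test objects without parameters exist near every point.

The first part of (ii) is \eqref{eq:equiv}. For the second, apply Lemma \ref{lem:chain} to $\bX_r=(\Fl^Y_r)^*\bX$, whose derivative at $r=0$ is $[Y,\bX]$. By \eqref{eq:equiv}, $(D_Y\iota u)(\Theta)$ is represented by
\[
 \pd_r|_0\,(\Fl^Y_r)^*\,\Phi^\Theta_\e\,(\Fl^Y_{-r})^*u=\Lie_Y\Phi^\Theta_\e u-\Phi^\Theta_\e\Lie_Yu .
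\]
Thus $D_Y\iota u=\Liet_Y\iota u-\iota\Lie_Yu$, as required.
\end{proof}

Since (iii) is an equality, it can be used inside products. The following is an example.

\begin{corollary}
Let $\Delta=\emptyset$. The map $\iota$ embeds the de Rham complex of currents into the sheaf $\cG(\cdot,\Lambda T^*M)$ of graded commutative differential algebras. If $M$ is compact and oriented, and $u_1,\dots,u_l$ are closed currents whose degrees add up to $n$, then
\[
 \int_M(\iota u_1\wedge\dots\wedge\iota u_l)(\Theta)=\bigl\langle[u_1]\smile\dots\smile[u_l],[M]\bigr\rangle
\]
as generalized numbers, for every test object $\Theta$ with $W=M$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:main} (iii). Test objects with $W=M$ exist because finitely many vector fields span $TM$. By \cite{deRham} we can write $u_i=\omega_i+\ud v_i$, with $\omega_i$ smooth and closed and $v_i$ a current. Then $\iota u_i=\omega_i+\ud\iota v_i$, so the integrand differs from $\omega_1\wedge\dots\wedge\omega_l$ by an exact generalized form. Now apply Stokes' theorem to representatives.
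\end{proof}

\begin{remark}
On a complex manifold one may take for $\fg$ the real parts of holomorphic vector fields, and then $\iota$ commutes with $\pd$ and $\bar\pd$. On a symplectic manifold $(M,\omega)$, the symplectic vector fields give an embedding which commutes with both $\ud$ and $\omega\wedge{}$.
\end{remark}

\section{Impossibility results}

We now show that for $\fg=\fa$ no further operator can be added in Theorem \ref{thm:main} (iii), however the theory is constructed.

\begin{theorem}\label{thm:nogo}
In an invariant nonlinear extension, every compatible operator is natural. Hence the embedding into $\cG$ commutes with an operator if and only if the operator is natural.
\end{theorem}

\begin{proof}
Suppose that $P$, acting from $E$ to $F$, is compatible but not natural. Then there are a chart, a section $X_0$ of $\fa$ and a smooth section $e$ of $E$ such that $(\ad_{X_0}P)e$ is not identically zero. We may assume that $E$ and $F$ are trivial on the chart and that $P$ has order at most $m$. Operators from $E$ to $F$ of order at most $m$ are the sections of a vector bundle $D$, and only such operators occur below. Let $r\ge1$ bound the total order of the bidifferential operator $(X,Q)\mapsto\ad_XQ$.

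Let $z$ be the first coordinate. There are finitely many smooth sections $c_{ab}$ of $F$, with $c_{00}\not\equiv0$, such that
\begin{equation}\label{eq:cab}
 (\ad_{f(z)X_0}P)(g(z)e)=\sum_{a,b}c_{ab}\,f^{(a)}(z)\,g^{(b)}(z)
\end{equation}
for all smooth functions $f$ and all distributions $g$ of one variable. Let $k$ be the largest value of $a+b$ with $c_{ab}\not\equiv0$. Choose a point $p$ at which some $c_{ab}$ with $a+b=k$ is nonzero, and shift $z$ so that $z(p)=0$. We work with germs at $p$ and write $O(z^j)$ for an operator whose coefficients are divisible by $z^j$. Before taking flows we cut off sections of $\fa$ away from $p$, so that the flows are global automorphisms.

Let $Q$ be compatible near $p$, let $X$ be a germ of $\fa$, and let $N>r$. Denote the flow of $z^NX$ by $\mu_t$. It fixes $\{z=0\}$ pointwise, so $z\circ\mu_t$ is a smooth multiple of $z$. The operator $Q_{N,X}=Q^{\mu_1}-Q$ is compatible near $p$. By \eqref{eq:flow} and Taylor's formula,
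\begin{equation}\label{eq:QN}
\begin{split}
 Q_{N,X}&=\ad_{z^NX}Q+\int_0^1(1-t)\,(\ad_{z^NX}^2Q)^{\mu_t}\,\ud t\\
 &=\ad_{z^NX}Q+O(z^{2N-2r})=O(z^{N-r}).
\end{split}
\end{equation}

\emph{Step 1: $z$ is invertible in the stalk $\cA_p$.} For $j>0$ let $z^{-j}$ denote the finite part distribution, so that $z\cdot z^{-j}=z^{1-j}$ and $\pd_zz^{-j}=-jz^{-j-1}$. Write $(N)_a=N(N-1)\cdots(N-a+1)$, and put $v=z^{k-N}e$. By \eqref{eq:cab},
\[
 (\ad_{z^NX_0}P)v=\sum_{a+b\le k}c_{ab}\,(N)_a(k-N)_b\,z^{k-a-b}.
\]
This is smooth, and its value at $p$ is
\[
 \beta(N)=\sum_{a+b=k}c_{ab}(p)\,(N)_a(k-N)_b .
\]
The polynomial $\beta$ is not zero, because $\beta(a)=a!\,(k-a)!\,c_{a,k-a}(p)$ for $0\le a\le k$. Choose $N>2r+m$ with $\beta(N)\neq0$. The remainder $O(z^{2N-2r})$ in \eqref{eq:QN} maps $v$ to a smooth multiple of $z^{N-2r-m+k}$, which vanishes at $p$. Hence $w=P_{N,X_0}v$ is smooth and $w(p)\ne0$. Writing $P_{N,X_0}=zP'$, we obtain
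\[
 w=\iota w=z\,P'\iota v .
\]
Some component of $w$ is invertible near $p$, and therefore so is $z$.

\emph{Step 2: the module generated by the $Q_{N,X}$.} For $x\in M$ let $V_x\subseteq D_x$ be spanned by the values at $x$ of all $\ad_XQ$, where $X$ is arbitrary and $Q$ is compatible near $x$. Since $(\ad_XQ)^\mu=\ad_{\mu^*X}Q^\mu$, automorphisms permute the spaces $V_x$. Automorphisms act locally transitively, so $\dim V_x$ is locally constant and $V$ is an invariant subbundle. By \eqref{eq:flow}, $Q^\mu-Q$ is a section of $V$ whenever $Q$ is compatible and $\mu$ is a flow staying in the domain of $Q$.

Let $\cV$ be the $C^\infty_p$-module of germs of sections of $V$. It is generated by finitely many of the $\ad_XQ$. Let $\cM_N\subseteq\cV$ be the submodule generated by all $Q_{N',X}$ with $N'\ge N$. We claim that
\begin{equation}\label{eq:nak}
 z^{N+r}\cV\subseteq\cM_N\qquad(N>3r).
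\end{equation}
Write $\ad_{f(z)X}Q=\sum_{a=0}^rf^{(a)}(z)B_a$, where $B_0=\ad_XQ$. Then
\[
 z^{r-l}\ad_{z^{N+l}X}Q=\sum_{a=0}^r(N+l)_a\,z^{N+r-a}B_a\qquad(l=0,\dots,r).
\]
The matrix $((N+l)_a)_{l,a}$ has the same determinant as a Vandermonde matrix with distinct nodes. So $z^{N+r}\ad_XQ$ is a linear combination of the left-hand sides. The remainder in \eqref{eq:QN} is a section of the subbundle $V$, and thus lies in $z^{2N-2r}\cV$. Therefore
\[
 z^{N+r}\cV\subseteq\cM_N+z^{2N-2r}\cV\subseteq\cM_N+z\cdot z^{N+r}\cV,
\]
and \eqref{eq:nak} follows from Nakayama's lemma.

\emph{Step 3: conclusion.} Take $a,b$ with $c_{ab}(p)\neq0$. By \eqref{eq:cab} with $f=z^a$ and $g=z^b$, the operator $\ad_{z^aX_0}P$ does not vanish at $p$. Let $\nu$ be the flow of $z^aX_0$ at a small nonzero time. Then $Q_0=P^\nu-P$ is compatible, lies in $\cV$ and does not vanish at $p$. There is a distribution $u$ supported at $p$ with $Q_0u\ne0$. Indeed, otherwise the transpose of $Q_0$ would map every smooth section to one that is flat at $p$, and all coefficients of $Q_0$ would be flat there.

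By \eqref{eq:QN}, for large $N$ all generators of $\cM_N$ annihilate $u$. Being compatible, they annihilate $\iota u$, and hence so does every element of $\cM_N$. Now \eqref{eq:nak} gives
\[
 z^{N+r}\iota(Q_0u)=z^{N+r}Q_0\iota u=0 .
\]
By Step 1, $\iota(Q_0u)=0$ near $p$. This contradicts the injectivity of $\iota$.
\end{proof}

Distributions can be pulled back along submersions, so one may ask for this stronger form of functoriality. It is incompatible with Theorem \ref{thm:main} (iii).

\begin{proposition}\label{prop:subm}
Let $\cA_1$ and $\cA_2$ be nonlinear extensions on $\R$ and $\R^2$, and suppose that the differential $\ud$ of scalars is compatible on $\R^2$. Consider the submersions $f_1(x,y)=x$ and $f_2(x,y)=xe^y$. There is no pair of maps $f_i^*\colon\cA_1(\R)\to\cA_2(\R^2)$ satisfying $f_i^*\iota=\iota f_i^*$ and the chain rule $\ud(f_i^*R)=f_i^*(R')\,\ud f_i$.
\end{proposition}

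\begin{proof}
The chain rule gives $\pd_yf_1^*R=0$ and $\pd_yf_2^*R=xe^yf_2^*(R')$. For $R=\iota\log|\cdot|$ we have $f_2^*R=f_1^*R+y$. Hence $xe^yf_2^*(R')=1$, and $x$ is invertible. For $R=\iota H$, with $H$ the Heaviside function, we have $f_2^*R=f_1^*R$. Hence $xe^yf_2^*(R')=0$, and so $f_2^*(R')=0$. It follows that $\iota(\delta(x)\,\ud x)=\ud(f_2^*R)=0$, a contradiction.
\end{proof}

\section{Covariant derivatives}\label{sec:cov}

From now on $\K=\R$, $\Delta=\emptyset$, and only tensor bundles are considered.

By \eqref{eq:op} and Proposition \ref{prop:sheaf}, connections with generalized coefficients and their curvature are defined by the classical formulas. If $g$ is a continuous pseudo-Riemannian metric, then $\iota g$ is symmetric by Theorem \ref{thm:main} (iii). By Lemma \ref{lem:Phi} (ii) each $(\iota g)(\Theta)$ is invertible, and the inverses satisfy \eqref{eq:nat} because they are unique. The Koszul formula therefore provides $\iota g$ with a Levi-Civita connection.

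Now let $\nabla$ be a smooth linear connection on $M$. Its action on vector fields is never natural, since $\Lie_X\nabla$ contains the second derivatives of $X$. By Theorem \ref{thm:nogo}, an embedding which commutes with $\nabla$ cannot be invariant. If nothing else is asked for, such an embedding always exists.

\begin{proposition}\label{prop:nabla}
There are injective linear sheaf morphisms $\iota'\colon\cD'(\cdot,T^r_sM)\to\cG(\cdot,T^r_sM)$ which fix smooth tensor fields and satisfy $\iota'u\approx\iota u$ and $\nabla\iota'=\iota'\nabla$.
\end{proposition}

\begin{proof}
Put $\iota'=\iota$ for $s=0$, and suppose that $\iota'$ is defined for $E=T^r_sM$. The sheaf morphism $\beta=\nabla\iota'-\iota\nabla$ has values associated to $0$. It vanishes on smooth sections, so it is defined on the quotient sheaf $\cD'(\cdot,E)/\Gamma(\cdot,E)$. Form $\nabla^*$ with an auxiliary Riemannian metric. The elliptic operator $\nabla^*\nabla$ induces an automorphism of this quotient, by elliptic regularity and the existence of a parametrix. On $T^*M\otimes E$ define
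\[
 \iota'=\iota+\beta\circ(\nabla^*\nabla)^{-1}\circ\nabla^* .
\]
Then $\iota'\nabla=\iota\nabla+\beta=\nabla\iota'$. Smooth sections are fixed, and $\iota'u\approx\iota u$, which implies injectivity.
\end{proof}

This embedding need not respect any other tensor operation. If those are required too, the geometry is severely restricted.

\begin{definition}
Let $\cT$ be a finite set of smooth tensor fields. The \emph{tensor calculus} of $(\nabla,\cT)$ consists of the following operators on all tensor bundles: permutations, contractions, $\nabla$, and $u\mapsto T\otimes u$, where $T$ is the Kronecker tensor, the torsion, the curvature or a member of $\cT$.

A local vector field $X$ is a \emph{Killing field} if $\Lie_X\nabla$ and all $\Lie_XT$, $T\in\cT$, vanish. It is a \emph{formal Killing field at $p$} if they are flat at $p$. We call $(\nabla,\cT)$ \emph{locally homogeneous} if every $T_pM$ is spanned by Killing fields, and \emph{formally homogeneous} if every $T_pM$ is spanned by formal Killing fields at $p$.
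\end{definition}

For a pseudo-Riemannian metric $g$ we take the Levi-Civita connection and $\cT=\{g,g^{-1}\}$.

\begin{theorem}\label{thm:hom}
There is a nonlinear extension in which the whole tensor calculus of $(\nabla,\cT)$ is compatible if and only if $(\nabla,\cT)$ is formally homogeneous. In the locally homogeneous case one can take $\cG_\fg$, where $\fg$ is the sheaf of Killing fields.
\end{theorem}

\begin{proof}
The last statement is Theorem \ref{thm:main} (iii).

\emph{Necessity.} Call a tensor field $S$ compatible if $u\mapsto S\otimes u$ is. Compatible fields are closed under constant linear combinations, tensor products, permutations and contractions. By the Leibniz rule they are also closed under $\nabla$. We first show:
\begin{equation}\label{eq:flat}
 \text{if $S$ is compatible and $S(p)=0$, then $(\nabla S)(p)=0$.}
\end{equation}
Otherwise there is a smooth tensor field $\alpha$ of dual type such that the full contraction $h=S\cdot\alpha$ has $\ud h(p)\ne0$. Near $p$ the distribution $v=\mathrm{pv}(1/h)\,\alpha$ satisfies $S\cdot v=1$, and so $S\cdot\iota v=1$. On the other hand, $S\delta_p=0$ gives $S\,\iota\delta_p=0$. Hence $\iota\delta_p=(S\,\iota\delta_p)\cdot\iota v=0$, which is impossible.

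Let $S_1,S_2,\dots$ enumerate the torsion, the curvature, the members of $\cT$ and all their iterated covariant derivatives. The components of $S_1,\dots,S_j$ form a $\mathrm{GL}(n,\R)$-equivariant map $\kappa_j$ from the frame bundle to a sum $V$ of tensor spaces. Fix a frame $\theta$ at $p$ and put $w=\kappa_j(\theta)$. We claim that
\begin{equation}\label{eq:orbit}
 \operatorname{im}\ud\kappa_j(\theta)\subseteq\mathfrak{gl}(n,\R)\,w .
\end{equation}

Let $f$ be a polynomial on $V$, of degree $d$ say, which vanishes on the orbit of $w$. For $y\in V$ put $\hat y=(y^{\otimes i})_{i=0}^d\in\hat V=\bigoplus_{i=0}^dV^{\otimes i}$. Then $f(y)=\ell(\hat y)$ for a linear form $\ell$, and $\ell$ vanishes on the span $Z$ of the orbit of $\hat w$. Tensor representations of $\mathrm{GL}(n,\R)$ are completely reducible, and the equivariant linear maps between them are generated by permutations, contractions and multiplication by the Kronecker tensor \cite{GW}. Choose an equivariant projection $\pi$ of $\hat V$ with kernel $Z$. Then $\pi\circ\hat\kappa_j$ represents a tuple of compatible tensor fields which vanish at $p$. By \eqref{eq:flat} its differential at $\theta$ is zero. Since $\ell=\ell\circ\pi$, we get $\ud(f\circ\kappa_j)(\theta)=0$.

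The real orbit of $w$ is Zariski dense in the complex orbit. The latter is a smooth locally closed subvariety with tangent space $\mathfrak{gl}(n,\C)w$ at $w$ \cite{Borel}. Hence the common kernel in $V$ of all the differentials $\ud f(w)$ is $\mathfrak{gl}(n,\R)w$. This proves \eqref{eq:orbit}.

Let $\xi\in T_pM$. By \eqref{eq:orbit}, the lifts of $\xi$ to $\theta$ which are annihilated by $\ud\kappa_j$ form a nonempty affine space. These spaces decrease with $j$, so they have a common element. Choose a curve of frames $\theta_r$ through $\theta_0=\theta$ with this velocity, and let $\psi_r=\exp\circ\,\theta_r$ be the corresponding normal parametrizations.

The Taylor coefficients at $0$ of $\psi_r^*\nabla$ and of $\psi_r^*T$, $T\in\cT$, are universal polynomials in the $\kappa_j(\theta_r)$. We recall the reason for this classical fact. In the frame which is parallel along rays, a tensor field $S$ has the Taylor series $\sum_k(\nabla^kS)(x,\dots,x)/k!$. With $\mathsf E$ the Euler field, the structure equations for the dual coframe $\vartheta$ and the connection form $\omega$ give
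\[
 \Lie_{\mathsf E}\vartheta=\ud x+\omega x+i_{\mathsf E}\mathrm{Tor},\qquad
 \Lie_{\mathsf E}\omega=i_{\mathsf E}\mathrm{Curv}.
\]
These equations determine the Taylor series of $\vartheta$ and $\omega$ recursively.

It follows that all these Taylor coefficients have derivative zero at $r=0$. This means that
\begin{equation}\label{eq:X}
 X=\pd_r|_0\,\psi_r\circ\psi_0^{-1}
\end{equation}
is a formal Killing field at $p$. Its value at $p$ is $\xi$.

\emph{Sufficiency.} For each $p$ choose a chart centered at $p$ and formal Killing fields $X_1,\dots,X_n$ at $p$ which form a local frame. Together with the mollifier \eqref{eq:moll} they form a test object for $\fa$. Denote its flows by $F_t$ and its smoothing operators by $\Phi^p_\e$. Let $B_p$ be the stalk of $\Gs$ at $p$ modulo the germs whose representatives satisfy
\[
 \sup_{|x|\le\sqrt\e}|\pd^\alpha f_\e(x)|=O(\e^m)\qquad\text{for all }\alpha\text{ and }m.
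\]
These germs form an ideal which is stable under differentiation. Put
\[
 \cA(U)=\prod_{p\in U}B_p,\qquad \iota u=\bigl([(\Phi^p_\e u)_\e]\bigr)_{p\in U}.
\]
By Lemma \ref{lem:Phi} this satisfies Definition \ref{def:ext}, except possibly for the injectivity of $\iota$.

Let $P$ belong to the tensor calculus. The Lie derivatives of torsion and curvature are linear differential expressions in $\Lie_X\nabla$, so each $\ad_{X_i}P$ is flat at $p$. By \eqref{eq:flow}, the coefficients of $P-P^{F_t}$ are flat at $(t,x)=(0,0)$. Hence
\[
\begin{split}
 P\Phi^p_\e u-\Phi^p_\e Pu&=\int\varphi_\e(t)\,(P-P^{F_t})F_t^*u\;\ud t\\
 &=\sum_\gamma\int\varphi_\e(t)\,A_\gamma(t,x)\,(\pd^\gamma u)(F_t(x))\;\ud t,
\end{split}
\]
with finitely many matrices $A_\gamma$ that are flat at the origin. For $|t|,|x|\le\sqrt\e$ all their derivatives are $O(\e^m)$ for every $m$. Formula \eqref{eq:kernel}, with $A_\gamma$ in place of $A$, shows that the components of this net vanish in $B_p$. Thus $P$ is compatible.

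It remains to show that $\iota u=0$ implies $u=0$. The argument is in the spirit of \L ojasiewicz' theory of point values \cite{Loj}. We write
\[
 \|\psi\|_{j,\eta}=\sum_{|\alpha|\le j}\eta^{|\alpha|}\sup|\pd^\alpha\psi| .
\]
Fix $p$, let $u$ have order $l$ near $p$, put $\eta=\sqrt\e$, and let $\psi$ be a test section supported in $|x|<\eta$. Since $\iota u=0$, we have $|\langle\Phi^p_\e u,\psi\rangle|\le C\eta^{n+1}\sup|\psi|$ for small $\e$. Near $t=0$ the function $t\mapsto\langle F_t^*u,\psi\rangle$ has $C^m$-norm at most $C\eta^{-m-l}\|\psi\|_{m+l,\eta}$. So (M2) with $j=m$ gives
\[
 |\langle\Phi^p_\e u-u,\psi\rangle|\le C\eta^{m-l}\|\psi\|_{m+l,\eta}.
\]
Taking $m=l+n+1$, we find an integer $j$ such that
\begin{equation}\label{eq:small}
 |\langle u,\psi\rangle|\le j\,\eta^{n+1}\|\psi\|_{j,\eta}
 \quad\text{if }\eta\le1/j\text{ and }\supp\psi\subseteq\{|x-p|<\eta\}.
\end{equation}
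The existence of such a $j$ does not depend on the chart.

Now work in one fixed chart with range $\R^n$, and let $Z_j$ be the set of points $p$ for which \eqref{eq:small} holds. These sets are closed and cover $\R^n$. If $\supp u\ne\emptyset$, Baire's theorem yields $j$ and an open set $O$ with $\emptyset\neq O\cap\supp u\subseteq Z_j$. Let $\psi$ be a test section supported in $O$. A rescaled periodic partition of unity splits $\psi$ into $O(\eta^{-n})$ pieces, whose supports have diameter less than $\eta$ and whose norms $\|\cdot\|_{j,\eta}$ are uniformly bounded. A piece whose support misses $\supp u$ contributes nothing to $\langle u,\psi\rangle$, and \eqref{eq:small} applies to all the others. Hence $\langle u,\psi\rangle=O(\eta)$. Letting $\eta\to0$ gives $u=0$ on $O$, a contradiction.
\end{proof}

\begin{corollary}
Suppose that $(\nabla,\cT)$ is real analytic, or that it comes from a smooth Riemannian metric. Then its tensor calculus is compatible in some nonlinear extension if and only if it is locally homogeneous.
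\end{corollary}

\begin{proof}
Only necessity remains to be shown. In the analytic case choose the curve $\theta_r$ analytic. Then the field \eqref{eq:X} is analytic, and hence is a Killing field near $p$. In the Riemannian case, formal homogeneity implies that every scalar polynomial invariant of the curvature and its covariant derivatives has zero differential. By the theorem of Pr\"ufer, Tricerri and Vanhecke \cite{PTV}, a Riemannian manifold on which all these invariants are constant is locally homogeneous (see \cite{CO} for the formulation with Killing fields). We apply this to each component of $M$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item For general smooth connections, formal homogeneity in Theorem \ref{thm:hom} cannot be replaced by local homogeneity. On $\{y>0\}\subseteq\R^3$ add to the standard connection the smooth tensor field which equals
\[
 x^{-2}e^{-y/x}\,\ud x\otimes\ud x\otimes\pd_z
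\]
for $x>0$ and vanishes for $x\le0$. For $x>0$ the fields $x\pd_x+y\pd_y$, $x\pd_y-z\pd_z$ and $\pd_z$ form a frame of Killing fields. At points with $x\le0$ the translations are formal Killing fields. But the curvature is nonzero exactly where $x>0$, so no Killing field is transversal to $\{x=0\}$.
\item The algebra $\prod_pB_p$ serves only to show that the criterion is exact. We do not claim a notion of association for it.
\item Multiplication by torsion and curvature is part of the hypothesis in Theorem \ref{thm:hom}. We do not know whether, for a Levi-Civita connection, it can be omitted without changing the criterion. By Proposition \ref{prop:nabla}, compatibility of $\nabla$ alone imposes no condition.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Borel} A.~Borel. \emph{Linear Algebraic Groups}. Springer, second edition, 1991.

\bibitem{Col} J.~F. Colombeau. \emph{New Generalized Functions and Multiplication of Distributions}. North-Holland, 1984.

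\bibitem{CO} S.~Console and C.~Olmos. Curvature invariants, Killing vector fields, connections and cohomogeneity. \emph{Proc. Amer. Math. Soc.}, 137, 2009. arXiv:0801.3211.

\bibitem{DHK} S.~Dave, G.~H\"ormann, and M.~Kunzinger. Optimal regularization processes on complete Riemannian manifolds. arXiv:1003.3341.

\bibitem{DN} A.~Debrouwere and E.~A. Nigsch. Sheaves of nonlinear generalized function spaces. arXiv:1707.01568.

\bibitem{deRham} G.~de~Rham. \emph{Differentiable Manifolds}. Springer, 1984.

\bibitem{RD} J.~W. de~Roever and M.~Damsma. Colombeau algebras on a $C^\infty$-manifold. \emph{Indag. Math. (N.S.)}, 2:341--358, 1991.

\bibitem{GW} R.~Goodman and N.~R. Wallach. \emph{Symmetry, Representations, and Invariants}. Springer, 2009.

\bibitem{found} M.~Grosser, E.~Farkas, M.~Kunzinger, and R.~Steinbauer. On the foundations of nonlinear generalized functions I and II. \emph{Mem. Amer. Math. Soc.}, 153(729), 2001.

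\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, and R.~Steinbauer. \emph{Geometric Theory of Generalized Functions with Applications to General Relativity}. Kluwer, 2001.

\bibitem{global} M.~Grosser, M.~Kunzinger, R.~Steinbauer, and J.~A. Vickers. A global theory of algebras of generalized functions. \emph{Adv. Math.}, 166:50--72, 2002.

\bibitem{global2} M.~Grosser, M.~Kunzinger, R.~Steinbauer, and J.~A. Vickers. A global theory of algebras of generalized functions II: tensor distributions. \emph{New York J. Math.}, 18, 2012. arXiv:0902.1865.

\bibitem{GN} M.~Grosser and E.~A. Nigsch. Full and special Colombeau algebras. \emph{Proc. Edinb. Math. Soc.}, 61, 2018.

\bibitem{KMS} I.~Kol\'a\v{r}, P.~W. Michor, and J.~Slov\'ak. \emph{Natural Operations in Differential Geometry}. Springer, 1993.

\bibitem{Loj} S.~\L ojasiewicz. Sur la valeur et la limite d'une distribution en un point. \emph{Studia Math.}, 16:1--36, 1957.

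\bibitem{Nigsch} E.~A. Nigsch. Nonlinear generalized sections of vector bundles. \emph{J. Math. Anal. Appl.}, 440, 2016. arXiv:1409.2962.

\bibitem{Ncurv} E.~A. Nigsch. Spacetimes with distributional semi-Riemannian metrics and their curvature. \emph{J. Geom. Phys.}, 151, 2020. arXiv:1902.06470.

\bibitem{NV} E.~A. Nigsch and J.~A. Vickers. A nonlinear theory of distributional geometry. \emph{Proc. R. Soc. A}, 476, 2020. arXiv:1910.03426.

\bibitem{Nomizu} K.~Nomizu. On local and global existence of Killing vector fields. \emph{Ann. of Math.}, 72:105--120, 1960.

\bibitem{PTV} F.~Pr\"ufer, F.~Tricerri, and L.~Vanhecke. Curvature invariants, differential operators and local homogeneity. \emph{Trans. Amer. Math. Soc.}, 348:4643--4652, 1996.

\bibitem{Schwartz} L.~Schwartz. Sur l'impossibilit\'e de la multiplication des distributions. \emph{C. R. Acad. Sci. Paris}, 239:847--848, 1954.

\bibitem{Singer} I.~M. Singer. Infinitesimally homogeneous spaces. \emph{Comm. Pure Appl. Math.}, 13:685--697, 1960.

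\end{thebibliography}

\end{document}
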